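\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ov}{ov}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sym}{\mathtt{S}}
\newcommand{\GG}{\mathtt{G}}
\newcommand{\D}{\mathrm{D}(\Theta)}
\newcommand{\pr}[2]{\langle #1\mid #2\rangle}

\begin{document}

\title[The acylindrical criterion for sharp $\Theta$-transitivity]{A short proof of the acylindrical criterion for sharp $\Theta$-transitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

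\begin{abstract}
De la Nuez Gonz\'alez recently gave conditions under which a group acting acylindrically on a hyperbolic space has a sharply $\Theta$-transitive action, for instance a sharply $2$- or $3$-transitive one. We give a short proof of this criterion, in both its ample and its flat form, and remove one of its geometric hypotheses. In one family of flat cases the statement needs a further condition on finite stabilizers: we construct a hyperbolic group for which it fails otherwise. This condition holds in all the original applications.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
An action is \emph{$k$-sharp} if only the identity fixes $k$ distinct points. It is \emph{sharply $k$-transitive} if it is also transitive on $k$-tuples of distinct points. The first non-split sharply $2$- and $3$-transitive groups came from free constructions \cite{RST,TZ,Ten}. Virtually free examples were found by de la Nuez Gonz\'alez and Sullivan \cite{NS}. De la Nuez Gonz\'alez \cite{N} then gave a criterion for a \emph{given} acylindrically hyperbolic group to have such an action. Our purpose is to simplify the proof of that criterion. We use no result of \cite{N} or \cite{NS}. All our actions are on the left.

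\subsection{Robust groups and sharply $\Theta$-transitive actions}
The following notions come from \cite{NS,N}. Let $k>1$ and $\Theta\leq\sym_k$. An action is \emph{sharply $\Theta$-transitive} if it is $k$-sharp, it is transitive on $k$-sets, and the stabilizer of a $k$-set acts on that set as $\Theta$ does on $k$ points. It has \emph{generalized characteristic $2$} if a non-trivial element stabilizing a $k$-set fixes nothing outside it.

The group $\Theta$ is \emph{robust} if no $\Omega\leq\Theta$ has a non-empty union of non-free orbits of size divisible by $|\Omega|$. A subgroup of $\Theta$ is \emph{docile} if it has a free orbit. Throughout, $\Theta$ is transitive and robust, and $\D$ is a set of representatives for the conjugacy classes of its docile subgroups.

\subsection{Hyperbolic seeds}
Let a countable group $G\geq\Theta$ act acylindrically and non-elementarily on a geodesic hyperbolic space $X$ with base point $o$. For each $\Omega\in\D$ let $h_\Omega\in N_G(\Omega)$ be loxodromic. Assume that:
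\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} every subgroup of $G$ that embeds in $\sym_k$ is conjugate into $\Theta$;
\item\label{S2} each $\Omega\in\D$ is the largest finite subgroup of $G$ normalized by $N_G(\Omega)$.
\end{enumerate}
In a $G$-set, $F_\Omega$ denotes the set of points with non-trivial stabilizer in $\Omega$. It is $N_G(\Omega)$-invariant.

\begin{definition}
The $G$-set $U=G/H$ is \emph{taut} if:
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $\Theta$ acts on $A_0=\Theta H/H$ as on $k$ points, and freely on $U\setminus A_0$;
\item\label{T2} $U$ is $k$-sharp, that is, $H$ is $k$-malnormal;
\item\label{T3} for $\Omega\in\D$, the nearest point projection of $[go,g\eta o]$ to $[o,h_\Omega^m o]$ has diameter bounded independently of $m\geq1$, $\eta\in H$ and $g$ with $gH\notin F_\Omega$.
\end{enumerate}
The data above and a subgroup $H_0$ with $G/H_0$ taut form an \emph{ample hyperbolic $\Theta$-seed} if $N_G(\Omega)$ is non-elementary for every $\Omega\in\D$.
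\end{definition}

In a \emph{flat preseed} one group $\Omega_0\in\D$ is exempt from the last requirement. It has prime order $p$, has exactly one free orbit, and is self-normalizing in $\Theta$, and
\[N:=N_G(\Omega_0)\cong\Omega_0\times\Z.\]
By Lemma~\ref{l:flat} below, in a taut set $U$ the set $F_0=F_{\Omega_0}$ then has at most one point, so that $k\in\{p,p+1\}$, and $N$ acts freely on $U\setminus F_0$.

An \emph{axis} is a coset $z=gN$. We put $N_z=gNg^{-1}$ and call the point of $gF_0$, if there is one, the \emph{pole} of $z$. The \emph{lines} with axis $z$ are the sets $g(F_0\cup Nu)$ with $u\notin F_0$. A \emph{flag} is a pair $(C,z)$, where $C$ is a $k$-subset of a line with axis $z$; we also say that $z$ is an axis of $C$. If $C\setminus gF_0=gPu$ with $P\subseteq N$, then the \emph{type} of the flag is $P$ up to translation in $N$.

Let $\GG(U)$ be the bipartite multigraph with one edge for each $G$-orbit of flags $(C,z)$, joining the type of $(C,z)$ to the $G$-orbit $[C]$ of $C$. Call $[C]$ \emph{heavy} if an element of prime order other than $p$ stabilizes $C$.

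\begin{definition}
A taut set $U$ is \emph{supported} if $\GG(U)$ is a forest. It is \emph{well supported} if, in addition, no component of $\GG(U)$ contains two heavy vertices. A flat preseed is a \emph{flat hyperbolic $\Theta$-seed} if $G/H_0$ is supported.
\end{definition}

These are the seeds of \cite{N}, except that flat seeds are there also required to satisfy
\begin{equation}\label{e:narrow}
d(q,\omega q)\geq 2d(q,No)-\mathrm{const}\qquad(q\in X,\ \omega\in\Omega_0\setminus\{1\}).
\end{equation}
We shall not need this.

\subsection{The main result}

\begin{thmx}\label{t:main}
Let $k>1$, let $\Theta\leq\sym_k$ be transitive and robust, and let $G$ admit an ample or flat hyperbolic $\Theta$-seed. If the seed is flat and $k=p+1$, assume that $G/H_0$ is well supported. Then some quotient of the $G$-set $G/H_0$ is sharply $\Theta$-transitive of generalized characteristic $2$.
\end{thmx}

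For ample seeds, and for flat seeds with $k=p$, this is the main theorem of \cite{N} with \eqref{e:narrow} removed. For flat seeds with $k=p+1$ we have added the condition on heavy vertices, which is absent from \cite{N}. Without it the statement is false.

\begin{thmx}\label{t:example}
There is a hyperbolic group that admits a flat hyperbolic $\sym_3$-seed satisfying \eqref{e:narrow}, but has no sharply $3$-transitive action of generalized characteristic $2$.
\end{thmx}

The added condition holds for all the seeds to which the theorem is applied in \cite{N}; see Remark~\ref{r:applications}.

\subsection{Relation to earlier work}
We keep the plan of \cite{N}, which is to pass to taut quotients until all $k$-sets lie in one orbit. The two kinds of quotient, the graph $\GG(U)$, the use of a small cancellation word with increasing exponents, and the idea of reading a sequence of $k$-sets off $k$ parallel paths are all due to that paper. Lemma~\ref{l:position} is from \cite{NS}. Increasing chains of subgroups were used by Hull and Osin \cite{HO} to build highly transitive actions, and transverse loxodromic elements by Abbott and Hull \cite{AH} to build free products. Lemma~\ref{l:chain} is a form of the usual local-to-global principle. Lemma~\ref{l:order} is a form of the ordering of large projections from \cite{BBF}.

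What changes is the proof that the quotients keep the required properties, which takes up most of \cite{N}. We use no normal forms and do not match up subarcs of quasigeodesics. Instead we view each point of the quotient as a tree, in which a point of $X$ selects a vertex. Proposition~\ref{p:centres} then does the work of \cite[\S5]{N}, and Lemma~\ref{l:near} replaces the cancellation estimates of \cite[\S7]{N}.

\subsection{Outline of the paper}
Section~\ref{s:prelim} collects the hyperbolic geometry, and Section~\ref{s:sc} produces small cancellation elements. The quotients are defined in Section~\ref{s:gluing}. We show that they are taut in Section~\ref{s:sharp} and well supported in Section~\ref{s:support}; the latter is needed only for flat seeds. Theorem~\ref{t:main} is proved in Section~\ref{s:proof} and Theorem~\ref{t:example} in the appendix.

\section{Geometric preliminaries}\label{s:prelim}

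\subsection{Overlaps}
Write $(x\cdot y)_q$ for the Gromov product. A \emph{segment} is an ordered pair $e=(e^-,e^+)$ of points of $X$, with length $|e|=d(e^-,e^+)$ and reverse $\bar e$. The function $f_e(x)=(x\cdot e^+)_{e^-}$ is $1$-Lipschitz with values in $[0,|e|]$, and $f_{\bar e}=|e|-f_e$. Put
\begin{equation}\label{e:pairing}
\pr{e}{x,y}=f_e(y)-f_e(x)=(e^+\cdot y)_x-(e^-\cdot y)_x .
\end{equation}
This cross-ratio is symmetric in the two segments $e$ and $(x,y)$. For non-empty $V,W\subseteq X$ let $\ov(V,W)$ be the supremum of $|\pr{e}{s}|$ over segments $e$ in $V$ and $s$ in $W$, and put
\[d_W(x,y)=\ov(W,\{x,y\}),\qquad r_W(x)=\inf_{a,b\in W}(a\cdot b)_x.\]
Then $d_W\leq d$ is a pseudometric that equals $d$ on $W$, and $\ov(V,W)$ is the $d_W$-diameter of $V$. For a segment we have $d(x,e^-)=r_e(x)+f_e(x)$. We extend $d$, $d_W$ and $r_W$ to sets by taking infima.

In a tree, $f_e(x)$ is the position of the projection of $x$ to $[e^-,e^+]$, and is monotone along geodesics. Also $\pr{e}{s}$ is the signed length for which the two geodesics travel together, and $r_W$ is the distance to the convex hull of $W$. In $X$, any ten points map to a tree with a uniformly bounded additive error in distances \cite[Ch.~2]{GH}. So these descriptions hold in $X$ up to bounded error, and we can fix $\delta>0$ such that:
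\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $(x\cdot z)_q\geq\min\{(x\cdot y)_q,(y\cdot z)_q\}-\delta$;
\item\label{H2} $r_W(x)+d_W(x,y)+r_W(y)$ is at least $d(x,y)-\delta$, and it is at most $d(x,y)+\delta$ if $d_W(x,y)>\delta$;
\item\label{H3} the intervals $[r_V(x),r_V(x)+d_V(x,y)]$ and $[r_W(x),r_W(x)+d_W(x,y)]$ intersect in length at most $\ov(V,W)+\delta$.
\end{enumerate}
Indeed, each statement holds in a tree with $\delta=0$, and involves at most ten points once the suprema and infima are almost attained.

\begin{lemma}\label{l:chain}
Let $\eps\geq\delta$, let $e_1,\dots,e_m$ be segments of length at least $100\eps$, and let $x=e_0^+$ and $y=e_{m+1}^-$ be points. Suppose that $|\pr{e_i}{s}|\leq\eps$ whenever $s$ is $e_{i\pm1}$, $(e_{i-1}^+,e_i^-)$ or $(e_i^+,e_{i+1}^-)$.
\begin{enumerate}[label=(\alph*)]
\item We have $f_{e_i}(x)\leq4\eps$ and $f_{e_i}(y)\geq|e_i|-4\eps$ for all $i$, and $d(x,y)\geq\sum_i(|e_i|-14\eps)$.
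\item For every segment $s$ there are $0\leq i<j\leq m+1$ such that $\pr{s}{x,y}$ is within $12\eps$ of $\pr{s}{e_i^+,e_j^-}$, and $|\pr{s}{e_l}|>\eps$ for $i<l<j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $f_{e_1}(x)\leq\eps$. Suppose that $f_{e_i}(x)\leq4\eps$. Since $f_{\bar e_i}(e_{i+1}^\pm)\leq2\eps$, \ref{H1} gives $(x\cdot e_{i+1}^\pm)_{e_i^+}\leq3\eps$. By \eqref{e:pairing}, $f_{e_{i+1}}(x)\leq f_{e_{i+1}}(e_i^+)+3\eps\leq4\eps$. The bound for $y$ is symmetric. These estimates also give $d(x,e_i^+)\geq d(x,e_i^-)+|e_i|-8\eps$ and $d(x,e_{i+1}^-)\geq d(x,e_i^+)-6\eps$.

(b) Call $l$ \emph{thin} if $|\pr{s}{e_l}|\leq\eps$. Let $j$ be the first thin index with $f_{e_j}(s^-)<|e_j|/2$, or $m+1$ if there is none. Let $i$ be the last thin index before $j$, or $0$ if there is none. If $i>0$, then $f_{e_i}(s^\pm)\geq49\eps$, so $(x\cdot s^\pm)_{e_i^-}\leq5\eps$ by (a) and \ref{H1}. Hence $|\pr{s}{x,e_i^-}|\leq5\eps$ and $|\pr{s}{x,e_i^+}|\leq6\eps$. In the same way $|\pr{s}{e_j^-,y}|\leq6\eps$.
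\end{proof}

\subsection{Loxodromic elements}
Acylindricity is used only through the following standard fact; see \cite[Lemmas 6.5 and 6.7, Corollary 6.6]{DGO}.

\begin{fact}\label{f:E}
A loxodromic element $h$ lies in a unique maximal virtually cyclic subgroup $E(h)$. There is $m\geq1$ with $E(h)=\{g:gh^mg^{-1}=h^{\pm m}\}$. The overlaps $\ov(E(h)o,gE(h)o)$, for $g\notin E(h)$, are uniformly bounded.
\end{fact}

Since $h$ moves the points near the quasi-line $E(h)o$ by a bounded amount, there is a constant $c_h$ with
\begin{equation}\label{e:periodic}
\ov(W,E(h)o)\leq\ov(W,hW)+c_h\qquad\text{for all }W\subseteq X.
\end{equation}

\section{Transversality and small cancellation}\label{s:sc}

Let $U$ be a transitive $G$-set and $S\subseteq U$ a non-empty finite set. For $u\in U$ put
\[Y_u=\{go: g\in G,\ u\in gS\},\]
so that $gY_u=Y_{gu}$. Changing $S$ moves these sets by a uniformly bounded Hausdorff distance. Taking $S$ to be a point and translating by powers of $h_\Omega$, we see that \ref{T3} is equivalent to
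\[\sup_{u\notin F_\Omega}\ov(E(h_\Omega)o,Y_u)<\infty\qquad(\Omega\in\D).\]
We use it in this form from now on.

\begin{lemma}\label{l:sc}
Let $U$ be taut and let $\Omega\in\D$ have non-elementary normalizer. For large $n$ there is $\alpha\in C_G(\Omega)$, fixing $F_\Omega$ pointwise, such that $e=(o,\alpha o)$ satisfies
\[|e|\geq n^3,\qquad \sup_{g\notin\Omega}\ov(e,ge)=O(n^2),\qquad \sup_{u\notin F_\Omega}\ov(e,Y_u)=O(n^2).\]
\end{lemma}

\begin{proof}
The elements that centralize $\Omega$ and fix $F_\Omega$ pointwise form a normal subgroup $M$ of finite index in $N_G(\Omega)$. Choose a power $a\in M$ of $h_\Omega$ with $E(a)=\{g:gag^{-1}=a^{\pm1}\}$. The groups $E(bab^{-1})$, for $b\in N_G(\Omega)$, contain $\Omega$ and are not all equal, and distinct ones have finite intersection. By \ref{S2} their intersection is $\Omega$. So there are $a_i=b_iab_i^{-1}\in M$, for $1\leq i\leq r$, such that the groups $E_i=E(a_i)$ are distinct and intersect in $\Omega$. Extend the indices periodically, choose $m_i>0$ with $d(o,a_i^{m_i}o)=n(n+i)+O(1)$, and put
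\[g_i=a_1^{m_1}\cdots a_i^{m_i}\quad(0\leq i\leq n),\qquad\alpha=g_n.\]

Let $\beta$ be the broken geodesic with corners $g_io$. Its $i$th side runs along the quasi-line $g_{i-1}b_iE(a)o$, and consecutive sides belong to distinct cosets of $E(a)$. By Fact~\ref{f:E} and Lemma~\ref{l:chain}(a), $\beta$ follows $[o,\alpha o]$ at distance $O(1)$, and $|e|\geq n^3$.

If $\ov(e,Y_u)>10n^2$, then a geodesic between two points of $Y_u$ follows a whole side of $\beta$, say the $i$th. For large $n$, \ref{T3} gives $u\in g_{i-1}b_iF_\Omega=F_\Omega$.

Suppose that $\ov(e,ge)>2(r+10)n^2$, so that $\beta$ and $g\beta$ travel together along at least $r+6$ sides. Two sides that travel together for longer than a certain constant belong to the same coset. So on this stretch a corner of one path cannot lie deep inside a side of the other. The corners therefore match up to $O(1)$. Matched sides have the same length up to $O(1)$, and hence the same index. Thus $g$ fixes the cosets of $r+2$ consecutive sides, and
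\[c_i:=g_i^{-1}gg_i\in E_i\cap E_{i+1}\]
for $r+1$ consecutive values of $i$. Now $c_i=a_i^{-m_i}c_{i-1}a_i^{m_i}$ is either $c_{i-1}$ or $c_{i-1}a_i^{2m_i}$. The second case is impossible for large $n$, because the groups $E_i\cap E_{i+1}$ are finite. So these $c_i$ are all the same element of $\bigcap_iE_i=\Omega$. Since $g_i$ centralizes $\Omega$, we get $g\in\Omega$.
\end{proof}

For the exceptional group of a flat seed we use the following instead.

\begin{lemma}\label{l:flat}
Consider a flat preseed and a taut set $U$.
\begin{enumerate}[label=(\alph*)]
\item Either $F_0=\emptyset$ and $\Theta=\Omega_0$, or $|F_0|=1$ and $\Theta$ is sharply $2$-transitive of degree $p+1$. Every $\Omega\in\D\setminus\{\Omega_0\}$ has order prime to $p$ and acts freely on $U$.
\item $N=E(h_{\Omega_0})$, and $N_z\cap N_{\hat z}=1$ for distinct axes $z,\hat z$.
\item $N$ fixes $F_0$ and acts freely on $U\setminus F_0$.
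\end{enumerate}
\end{lemma}

\begin{proof}
(a) Robustness gives $|F_0|<p$, so $k<2p$ and $\Omega_0$ is a Sylow subgroup of $\Theta$. By Sylow's theorem in a point stabilizer, $N_\Theta(\Omega_0)=\Omega_0$ is transitive on $F_0$. Hence $|F_0|\leq1$. The stabilizer $\Theta'$ of $F_0$ in $\Theta$ has $|\Theta'|/p$ subgroups of order $p$, so exactly $|\Theta'|/p$ of its elements do not have order $p$. These must form the stabilizer in $\Theta'$ of each of the other $p$ points. So $\Theta'=\Omega_0$, which gives the dichotomy. In the second case the point stabilizer $\Omega_0$ is maximal in $\Theta$, and $\Theta$ is not docile. The last assertion follows.

(b) The torsion elements of the centralizer of $h_{\Omega_0}^m$, with $m$ as in Fact~\ref{f:E}, form a finite normal subgroup of $E(h_{\Omega_0})\geq N$. It contains $\Omega_0$, so it equals $\Omega_0$ by \ref{S2}. Thus $E(h_{\Omega_0})=N$. Each $n\in N_z\setminus\{1\}$ determines $N_z$, which is $E(n)$ or $N_G(\langle n\rangle)$ according to the order of $n$. Finally $N_z$ determines $z$, since $\Omega_0$ is characteristic in $N$.

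(c) An element of $N$ that fixes $u\notin F_0$ fixes the $k$ points of $F_0\cup\Omega_0u$.
\end{proof}

Let $t_0$ be the type of the sets $F_0\cup\Omega_0u$, which are exactly the $\Omega_0$-invariant $k$-sets. The vertex $[A_0]$ is adjacent to $t_0$. It is heavy if $k=p+1$. If $k=p$, then no vertex is heavy, by \ref{T2} and \ref{S1}. If $[C]$ is not heavy, then the stabilizer of $C$ is trivial or conjugate to $\Omega_0$.

\section{Gluing: the geometry of the quotient}\label{s:gluing}

Fix a taut set $U$. We consider data $(K,F,A,B)$ of two kinds.
\begin{itemize}
\item \emph{Generous:} $K=\Omega\in\D$ has non-elementary normalizer, $F=F_\Omega$, $A=A_0$, and $B\supseteq F$ is a $k$-set with stabilizer $\Omega$ that is not a translate of $A_0$.
\item \emph{Linear:} the seed is flat, $K=N$, $F=F_0$, and $A,B$ are distinct lines with axis $N$.
\end{itemize}
In both cases $K$ acts freely off $F$, and we fix a $K$-equivariant bijection $\phi\colon A\to B$ that is the identity on $F$. Let $R$ be a set of representatives for the $K$-orbits in $A\setminus F$. Define the sets $Y_u$ using any finite set $S$ that contains $A_0\cup R\cup\phi(R)$, and also $B$ in the generous case.

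We shall choose $\alpha\in C_G(K)$ fixing $F$ pointwise. A \emph{label} is a coset $w=gK$. We also write $w$ for the subset $gK\{o,\alpha o\}$ of $X$.

\begin{lemma}\label{l:alpha}
There are such an $\alpha$ and an $\eps\geq\delta$, with $\eps$ and $d(o,\alpha o)/\eps$ as large as we wish, for which:
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item\label{G1} $\ov(w,w')\leq\eps$ for distinct labels $w,w'$;
\item\label{G2} $\ov(w,Y_u)\leq\eps$ for $w=gK$ and $u\notin gF$;
\item\label{G3} $\ov(w,E(h_{\Omega'})o)\leq\eps$ for $\Omega'\in\D$, unless $h_{\Omega'}w=w$;
\item\label{G4} $\pr{o,\alpha o}{\kappa o,\kappa\alpha o}\geq-\eps$ for $\kappa\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the generous case, \ref{G1} and \ref{G2} follow from Lemma~\ref{l:sc}, with $\eps$ a constant multiple of $n^2$. In the linear case let $\alpha$ be a high power of $h_{\Omega_0}$. They then follow from Fact~\ref{f:E} and \ref{T3}, with $\eps$ independent of $\alpha$. After adding a constant to $\eps$, \ref{G3} follows from \ref{G1} and \eqref{e:periodic}.

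Twice the left side of \ref{G4} is $\|\kappa\alpha\|+\|\kappa\alpha^{-1}\|-2\|\kappa\|$, where $\|g\|=d(o,go)$. This is bounded below if $K$ is finite. It is also bounded below if $K=N$, since on $N$ the function $\|\cdot\|$ is within bounded distance of the absolute value of a homomorphism to $\mathbb R$.
\end{proof}

Put $L=d(o,\alpha o)$. We take $\eps$ larger than the suprema in \ref{T3}. From now on $O(\eps)$ is a quantity bounded by an absolute multiple of $\eps$, and $L/\eps$ exceeds a sufficiently large absolute constant.

\begin{definition}
Let $\Gamma$ be the graph with vertex set $U$ and, for each $(g,a)\in G\times R$, an edge from $ga$ to $g\alpha\phi(a)$. This edge has label $gK$ and segment $(go,g\alpha o)$, and this orientation is called \emph{positive}. The \emph{gluing} $U'$ is the $G$-set of components of $\Gamma$. For $T\in U'$ put $Z_T=\bigcup_{u\in T}Y_u$.
\end{definition}

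The sets $Z_T$ are the sets $Y$ attached to $U'$ and the image of $S$. The group $G$ acts on $\Gamma$ without inversions. We use one letter for an oriented edge and its segment. If $e$ goes from $u$ to $v$, then $e^-\in Y_u$ and $e^+\in Y_v$.

\begin{lemma}\label{l:forest}
The graph $\Gamma$ is a forest, and $U\to U'$ is injective on $S$. Let $T\in U'$.
\begin{enumerate}[label=(\alph*)]
\item If an oriented edge $e$ of $T$ points away from $u\in T$, then $f_e\leq4\eps$ on $Y_u$. If it points towards $u$, then $f_e\geq L-4\eps$ on $Y_u$.
\item Let $s$ be a segment with $\ov(s,Y_u)\leq\eps$ for all $u\in T$. Suppose that all edges $e$ of $T$ with $\ov(s,e)>\eps$ have the same label. For $u,v\in T$, $x\in Y_u$ and $y\in Y_v$, the number $\pr{s}{x,y}$ is within $14\eps$ either of $0$, or of $\pr{s}{e}$ for one such edge $e$ on the path from $u$ to $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
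The edges with label $K$ match $A\setminus F$ bijectively with $\alpha(B\setminus F)$. These two sets are disjoint. This is clear in the linear case. In the generous case a common point $u$ would have $o,\alpha o\in Y_u$, contrary to \ref{G2}. So the edges with label $gK$ are disjoint from each other and from $gF$.

By \ref{G1} and \ref{G2}, Lemma~\ref{l:chain} therefore applies to the edges of any reduced path from $u$ to $v$, with any $x\in Y_u$ and $y\in Y_v$. If the path is non-trivial, it gives $Y_u\cap Y_v=\emptyset$. So $u\neq v$, and $u,v$ are not both in $S$. Parts (a) and (b) are the two parts of Lemma~\ref{l:chain}. For (b), note that $j-i\leq2$ there, since consecutive edges have distinct labels.
\end{proof}

\begin{corollary}\label{c:T1T3}
The set $U'$ satisfies \ref{T1} and \ref{T3}.
\end{corollary}

\begin{proof}
The set $A_0$ embeds in $U'$. A non-trivial element of $\Theta$ that preserves a tree $T$ fixes a vertex of it, and this vertex lies in $A_0$. This proves \ref{T1}. The element $h_{\Omega'}$ fixes no label in the generous case, and at most one in the linear case, by Lemma~\ref{l:flat}(b). If $T\cap F_{\Omega'}=\emptyset$, then \ref{G3} and Lemma~\ref{l:forest}(b) give $\ov(E(h_{\Omega'})o,Z_T)\leq L+14\eps$.
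\end{proof}

\section{Preservation of $k$-sharpness}\label{s:sharp}

For $g\in G$ and a $k$-set $D\subseteq A$, we say that $gD$ and $g\alpha\phi(D)$ differ by a \emph{move} with label $gK$. Let $\sim$ be the equivalence relation that moves generate on the $k$-subsets of $U$. Equivalent sets have the same image in $U'$. We prove a partial converse.

\begin{lemma}\label{l:cross}
Let $e=(go,g\alpha o)$, let $T\in U'$, and let $x,y\in Z_T$ satisfy $\pr{e}{x,y}\geq L-c$, where $c\leq L/2$. Then there is $b\in A$ such that $gb$ and $g\alpha\phi(b)$ lie in $T$ and
\[d(e^-,Y_{gb})+d(e^+,Y_{g\alpha\phi(b)})\leq2c+30\eps.\]
\end{lemma}

\begin{proof}
If $gb\in T$ for some $b\in F$, both distances are zero. Otherwise Lemma~\ref{l:forest}(b) gives an oriented edge $t$ of $T$ with label $gK$ and $\pr{e}{t}\geq L-c-14\eps$. It is positive by \ref{G4}, so it goes from some $gb$ to $g\alpha\phi(b)$. By \ref{H2},
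\[d(e^-,t^-)+d(e^+,t^+)=r_e(t^-)+r_e(t^+)+L-\pr{e}{t}\leq2\bigl(L-\pr{e}{t}\bigr)+\delta.\qedhere\]
\end{proof}

Suppose that $q\in X$ satisfies $f_e(q)\notin[L/3,2L/3]$ for every edge $e$ of $T$. The \emph{gate} of $q$ in $T$ is the vertex $u$ such that $f_e(q)<L/3$ for all edges pointing away from $u$. There is clearly at most one. To find it, take $u\in T$ and $y\in Y_u$ with $d(q,y)\leq d(q,Z_T)+\eps$. If $e$ pointed away from $u$ and $f_e(q)>2L/3$, then \ref{H2} would give
\[d(q,y)\geq r_e(q)+2L/3-5\eps>d(q,e^+)+\eps,\]
which is impossible. By Lemma~\ref{l:forest}(a), a point at distance $O(\eps)$ from $Y_u$ has gate $u$.

\begin{definition}
A point $q\in X$ is a \emph{centre} of a $k$-set $C\subseteq U'$ if $d_e(q,Z_T)\leq100\eps$ for every $T\in C$ and every edge $e$ of every member of $C$.
\end{definition}

For such edges $f_e(q)$ is within $104\eps$ of $0$ or $L$, so a centre has a gate in each member of $C$. For any point $q$ with this last property, let $C(q)\subseteq U$ be the $k$-set of its gates.

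\begin{proposition}\label{p:centres}
If $q$ and $q'$ are centres of $C$, then $C(q)\sim C(q')$.
\end{proposition}

\begin{proof}
Let $\mathcal E$ be the finite set of edges on the $k$ paths from $C(q)$ to $C(q')$. For $e\in\mathcal E$ we have $|\pr{e}{q,q'}|=L-O(\eps)$. Since $q$ and $q'$ are centres, Lemma~\ref{l:cross} applies to $e$ and \emph{every} $T\in C$, with $c=O(\eps)$. Hence $C(e^-)$ and $C(e^+)$ are defined, and they differ by a move.

Let $\Pi$ consist of $q$, $q'$ and the points $e^\pm$ for $e\in\mathcal E$. These points lie within $O(\eps)$ of $[q,q']$. So the values of any $f_e$ on $\Pi$ lie between $f_e(q)$ and $f_e(q')$, up to $O(\eps)$. It follows that an edge separating the gates of two points of $\Pi$ belongs to $\mathcal E$.

We prove that $C(x)\sim C(y)$ for all $x,y$ in the finite set $\Pi$, by induction on $d(x,y)$. If $C(x)\neq C(y)$, then some $e\in\mathcal E$, suitably oriented, has $f_e(x)=O(\eps)$ and $f_e(y)=L-O(\eps)$. By \ref{H2}, both $d(x,e^-)$ and $d(e^+,y)$ are less than $d(x,y)$. Thus $C(x)\sim C(e^-)\sim C(e^+)\sim C(y)$.
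\end{proof}

Consider the following condition on the gluing.
\begin{enumerate}[label=(M)]
\item\label{M} An element of $G$ that preserves a $\sim$-class stabilizes one of its members.
\end{enumerate}
Every generous gluing satisfies \ref{M}. Indeed, $g\alpha B=g'\alpha B$ implies $g^{-1}g'\in\alpha\Omega\alpha^{-1}=\Omega$, and so $gA_0=g'A_0$. As $B$ is not a translate of $A_0$, each class with more than one member contains exactly one translate of $A_0$.

\begin{proposition}\label{p:taut}
If \ref{M} holds, then $U'$ is taut.
\end{proposition}

\begin{proof}
By Corollary~\ref{c:T1T3} only \ref{T2} remains. Suppose that $g\neq1$ fixes each member of a $k$-set $C\subseteq U'$. Since $U$ is $k$-sharp, $g$ cannot fix a vertex in each of these trees. So it translates a bi-infinite path in one of them, and has infinite order. Let $e$ be a positive edge of this path. Inverting $g$ if necessary, assume that $e$ points forwards.

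For $n\geq1$ we have $f_e(g^{-n}e^-)\leq4\eps$ and $f_e(g^ne^-)\geq L-4\eps$. Moreover $d(e^-,g^{\pm n}e^-)\to\infty$ by Lemma~\ref{l:chain}(a). Let $T\in C$ and $y\in Z_T$. The points $g^{\pm n}y\in Z_T$ stay at a fixed distance from $g^{\pm n}e^-$, so \ref{H1} gives $\pr{e}{g^{-n}y,g^ny}\geq L-10\eps$ for large $n$. By Lemma~\ref{l:cross}, $d(e^-,Z_T)\leq50\eps$.

Thus $q=e^-$ is a centre of $C$, and so is $gq$. Proposition~\ref{p:centres} gives $C(q)\sim C(gq)=gC(q)$. By \ref{M}, $g$ stabilizes a $k$-subset of $U$. It therefore has finite order, a contradiction.
\end{proof}

\section{Preservation of supportedness}\label{s:support}

In this section the seed is flat, and $U$ is taut and well supported.

\begin{lemma}\label{l:linearM}
Every linear gluing satisfies \ref{M}.
\end{lemma}

\begin{proof}
View a $\sim$-class as a graph whose edges are the moves. These are oriented from $A$ to $B$, so there are no inversions. Distinct moves at a vertex have distinct labels. Suppose that $g$ preserves the class and fixes no vertex. Choose a vertex $D$ as close as possible to $gD$. The $\langle g\rangle$-translates of a shortest path from $D$ to $gD$ form a bi-infinite path without backtracking.

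Each move gives a path of two distinct edges through a type vertex of $\GG(U)$. So we obtain a periodic walk in the forest $\GG(U)$. Its image is a finite tree $\mathcal T$ with at least two leaves, all of them orbit vertices. At a leaf $[C]$ the walk backtracks, so the stabilizer of $C$ carries the label of one move to the different label of the next. If $[C]$ is not heavy, this stabilizer is conjugate to $\Omega_0$. Then $C$ also has a flag of type $t_0$ whose axis the stabilizer fixes, so $[C]$ is joined to $t_0$ by an edge outside $\mathcal T$.

Take two leaves. At least one is not heavy, so $t_0$ lies in the component of $\mathcal T$. If the other is heavy, it must then be $[A_0]$. In either case both are adjacent to $t_0$. The reduced path between them therefore uses an edge outside $\mathcal T$, which is absurd.
\end{proof}

So $U'$ is taut for gluings of both kinds, and Lemma~\ref{l:flat} applies to it.

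\subsection{Sets with two axes}
We identify an axis $z=gN$ with the quasi-line $gNo$. The following bounds do not involve $\alpha$, so we may assume that $\eps$ was chosen to satisfy them:
\[\ov(z,\hat z)\leq\eps\ \ (z\neq\hat z),\qquad\ov(z,Y_u)\leq\eps\ \ (u\notin gF_0),\qquad d_z(x,z)<\eps\ \ (x\in X).\]
A \emph{wall} is an axis or a label. By \ref{G1} and \ref{G3}, distinct walls have overlap at most $\eps$. If $T\in U'$ is the pole of $z$, then $z\subseteq Z_T$. Lemma~\ref{l:flat} gives two more properties:
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} $N_z$ acts freely on the walls other than $z$;
\item\label{W2} if a non-trivial element fixes a wall $w$ and some $T\in U'$, then $w$ is an axis and $T$ is its pole.
\end{enumerate}

\begin{lemma}\label{l:order}
Let $g\in G$ preserve a non-empty set $V\subseteq X$, and let $w$ be a wall. If some $q\in X$ has $d_w(q,V)>5\eps$ and $d_{gw}(q,V)>5\eps$, then $gw=w$.
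\end{lemma}

\begin{proof}
Otherwise name the two walls $w_1,w_2$ so that $r_{w_1}(q)\leq r_{w_2}(q)$. For $v\in V$, the intervals $[r_{w_i}(q),r_{w_i}(q)+d_{w_i}(q,v)]$ are longer than $5\eps$ and share at most $2\eps$, by \ref{H3}. So the second ends more than $3\eps$ after the first. By \ref{H2}, $r_{w_1}(v)>r_{w_2}(v)+\eps$. This holds for all $v\in V$, whereas $r_w(V)=r_{gw}(V)$.
\end{proof}

Taking $V=z$ and using \ref{W1}, we get the following for every wall $w\neq z$ and every $T\in U'$:
\begin{equation}\label{e:shadow}
d_w(z,Z_T)>5\eps\quad\Longrightarrow\quad d_w(z,y)\leq5\eps\ \text{ for all }n\in N_z\setminus\{1\}\text{ and }y\in Z_{nT}.
\end{equation}

\begin{lemma}\label{l:near}
Let a $k$-set $C\subseteq U'$ have distinct axes $z$ and $\hat z$. Then $d_w(z,Z_T)\leq30\eps$ for every $T\in C$ and every wall $w\neq z$.
\end{lemma}

\begin{proof}
Suppose that $d_w(z,Z_T)>30\eps$. Then $T$ is not the pole of $z$, nor of $w$ if $w$ is an axis. The members of $C$ other than the pole of $z$ lie in one $N_z$-orbit, and there are at least two of them. If the pole of $\hat z$ is among them, translate $(T,w)$ by $N_z$ so that it is $T$. Choose $T'=nT\in C$ with $n\in N_z\setminus\{1\}$. Then $T'$ is not the pole of $\hat z$. So unless $T$ is the pole of $\hat z$, we also have $T'=\hat nT$ with $\hat n\in N_{\hat z}\setminus\{1\}$.

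Put $\rho=r_w(Z_{T'})-r_w(Z_T)$. By \eqref{e:shadow}, $d_w(x,y)\leq6\eps$ for all $x\in z$ and $y\in Z_{T'}$. So \ref{H2} gives
\[r_w(z)+r_w(Z_T)+29\eps\leq d(z,Z_T)=d(z,Z_{T'})\leq r_w(z)+r_w(Z_{T'})+7\eps,\]
and hence $\rho>0$. There are three cases.

\emph{Case 1: $w=\hat z$.} Then $\hat n$ exists and preserves $w$. So $\rho=0$, a contradiction.

\emph{Case 2: $w\neq\hat z$ and $d_w(\hat z,Z_T)>10\eps$.} Again $\hat n$ exists. Let $q\in Z_T$. We have $d_{nw}(z,Z_{T'})>10\eps$, so $d_{nw}(z,q)\leq5\eps$ by \eqref{e:shadow}, and therefore $d_{nw}(q,Z_{T'})>5\eps$. In the same way $d_{\hat nw}(q,Z_{T'})>5\eps$. As $\hat nn^{-1}$ preserves $Z_{T'}$, Lemma~\ref{l:order} gives $nw=\hat nw$. So $n^{-1}\hat n\neq1$ fixes both $w$ and $T$, contrary to \ref{W2}.

\emph{Case 3: $w\neq\hat z$ and $d_w(\hat z,Z_T)\leq10\eps$.} Then $d_w(z,\hat z)>19\eps$ and $d_w(\hat z,Z_{T'})>14\eps$. If $\hat n$ exists, we can repeat the displayed estimate with $(\hat z,T',T)$ in place of $(z,T,T')$ and $13\eps$ in place of $29\eps$. This gives $\rho<0$, a contradiction. So $T$ is the pole of $\hat z$. Then $k=p+1\geq3$, and $C$ has a third member $T''\in N_{\hat z}T'$. Some $y\in Z_{T''}$ has $d_w(z,y)\leq5\eps$, either by \eqref{e:shadow} or because $T''$ is the pole of $z$. By \eqref{e:shadow} for $\hat z$ and $T'$, also $d_w(\hat z,y)\leq5\eps$. This contradicts $d_w(z,\hat z)>19\eps$.
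\end{proof}

\subsection{Lifting flags}
Call a flag $(C,z)$ \emph{essential} if $C$ has a second axis. Call a type $P$ \emph{long} if $Po$ has diameter greater than $L/2$, and \emph{short} otherwise.

\begin{lemma}\label{l:lift}
In $U'$ there is at most one orbit of essential flags of each long type. If $(C,z)$ is an essential flag of short type, then $C$ has a centre $q$ such that $(C(q),z)$ is a flag in $U$ of the same type.
\end{lemma}

\begin{proof}
Let $(C,z)$ be essential, with second axis $\hat z$. After a translation, $z=N$ and $d_z(o,\hat z)\leq\eps$. Apply Lemma~\ref{l:near}, with the two axes exchanged when $w=z$. It gives
\begin{equation}\label{e:centre}
d_w(o,Z_T)\leq32\eps\qquad\text{for all $T\in C$ and all walls $w$}.
\end{equation}
So $o$ is a centre of $C$. If the pole of $z$ belongs to $C$, the gate of $o$ in it is the point of $F_0$. Write the other members of $C$ as $nT$, for $n\in P$.

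Suppose first that $T$ has no edge with label $z$. For each edge $e$ of $T$, the function $f_e$ then varies by at most $\eps$ on $z$. So all points of $z$ have the same gate $u$ in $T$, and the gate of $o$ in $nT$ is $nu$. Hence $(C(o),z)$ is a flag of type $P$. By Lemma~\ref{l:forest}(b), $Z_T$ has $d_z$-diameter at most $14\eps$. By \eqref{e:centre}, $d_z(n^{-1}o,Z_T)\leq32\eps$ for $n\in P$. Since $d_z=d$ on $z$ and $N$ is abelian, $P$ is short.

Otherwise the gluing is linear and $C$ lies on the image of $A$. Write $R=\{a\}$, and choose $T$ to contain $a$. As $N$ acts freely on the orbit of $T$, the only edge of $nT$ with label $z$ is the one from $na$ to $n\alpha\phi(a)$. By Lemma~\ref{l:forest}(b), each point of $Z_{nT}$ is within $d_z$-distance $14\eps$ of $no$ or $n\alpha o$. So for each $n\in P$, \eqref{e:centre} gives
\[d(o,no)\leq46\eps\qquad\text{or}\qquad d(o,n\alpha o)\leq46\eps.\]
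The gate of $o$ in $nT$ is $na$ or $n\alpha\phi(a)$ accordingly. If the same alternative holds for all $n\in P$, then $(C(o),z)$ is a flag of type $P$. If both occur, then $P$ is long.

Finally, long types arose only on the image of $A$, and a line carries just one $N$-orbit of flags of each type.
\end{proof}

\begin{proposition}\label{p:support}
Suppose that the gluing is linear, or that it is generous and $[B]$ is a vertex of $\GG(U)$ whose component contains neither $[A_0]$ nor a heavy vertex other than $[B]$. Then $U'$ is well supported.
\end{proposition}

\begin{proof}
Form a quotient $\overline\GG$ of $\GG(U)$ as follows. In the generous case identify $[A_0]$ with $[B]$. In the linear case fold, at each type vertex, the two edges given by the lines $A$ and $B$. In both cases $\overline\GG$ is a forest, and each component has at most one vertex that is the image of a heavy vertex. Two orbit vertices are identified exactly when they have $\sim$-equivalent representatives.

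Suppose that $\gamma$ is a cycle in $\GG(U')$, or an embedded path between distinct heavy vertices. Each orbit vertex of $\gamma$ meets two edges of $\gamma$ or is heavy. The stabilizer of a set in a heavy orbit lies in no $N_z$. So all edges of $\gamma$ are essential. Each type vertex of $\gamma$ meets two of them, so it is short by Lemma~\ref{l:lift}. That lemma now lifts each edge of $\gamma$ to an edge of $\overline\GG$ with the same type vertex. By Proposition~\ref{p:centres} the lifts also fit together at the orbit vertices. The resulting map $\gamma\to\overline\GG$ is injective, because projecting to $U'$ recovers $\gamma$. So $\gamma$ is not a cycle.

If $[C]$ is an end of $\gamma$, an element of prime order other than $p$ stabilizes $C$. It permutes the centres $q$ of $C$, so it preserves the $\sim$-class of $C(q)$. By \ref{M} it stabilizes a member of this class. Thus both ends of $\gamma$ lift to images of heavy vertices, a contradiction.
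\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\begin{lemma}\label{l:position}
Let $U$ be taut and let $C$ be a $k$-set that is not a translate of $A_0$. Then some translate $B$ of $C$ has stabilizer $\Omega\in\D$ and contains $F_\Omega$.
\end{lemma}

\begin{proof}
By \ref{T2} and \ref{S1}, some translate $B$ has stabilizer $\Omega\leq\Theta$. Modulo $|\Omega|$ we have $|B\cap F_\Omega|\equiv k\equiv|F_\Omega|$. So $F_\Omega\setminus B$ is empty, by robustness. As $B\neq A_0$, it follows that $F_\Omega\neq A_0$, so $\Omega$ is docile. Now translate by a suitable element of $\Theta$.
\end{proof}

Call $U$ \emph{good} if it is taut and, when the seed is flat, well supported. The set $G/H_0$ is good; recall that there are no heavy vertices when $k=p$.

\begin{lemma}\label{l:step}
If $U$ is good and $C\subseteq U$ is a $k$-set, then $C$ maps onto a translate of $A_0$ in some good quotient of $U$.
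\end{lemma}

\begin{proof}
For an ample seed, apply Lemma~\ref{l:position} and perform one generous gluing. The result is good by Proposition~\ref{p:taut}.

For a flat seed we perform finitely many gluings, each of which is good by Proposition~\ref{p:support}. Each time we put into $S$ the finitely many $k$-sets under discussion. They then remain $k$-sets, and their flags keep their types. A linear gluing merges two given lines with axis $N$, so we may first arrange that $C$ lies on a line.

Suppose that $[C]$ is not in the component of $[A_0]$. Choose a vertex $[B]$ in the component of $[C]$, heavy if possible, with $B$ as in Lemma~\ref{l:position}. The stabilizer of $B$ is not $\Omega_0$, since $[B]$ is not adjacent to $t_0$. So we can glue $A_0$ to $B$ generously. A path from $[C]$ to $[B]$ then becomes a walk from $[C]$ to $[A_0]$.

We may thus assume that such a walk exists. Two consecutive edges of it at a type vertex are represented by $k$-sets of the same type, on lines with axis $N$. Merging these lines puts the two sets in one orbit. Doing so at each type vertex of the walk gives $[C]=[A_0]$.
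\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
List the $k$-subsets of $U_0=G/H_0$ as $C_1,C_2,\dots$. By Lemma~\ref{l:step} there are good quotients $U_0\to U_1\to\cdots$ such that the image of $C_n$ in $U_n$ is a translate of $A_0$ or has fewer than $k$ points. Let $U_\infty$ be the direct limit. Any finitely many equalities in $U_\infty$ already hold in some $U_n$, so $U_\infty$ satisfies \ref{T1} and \ref{T2}. Each $k$-subset of $U_\infty$ is the image of some $C_n$, and hence a translate of $A_0$. The stabilizer of $A_0$ contains $\Theta$ and is conjugate into $\Theta$ by \ref{S1}, so it equals $\Theta$. The action is therefore sharply $\Theta$-transitive. It has generalized characteristic $2$ by \ref{T1}.
\end{proof}

\appendix

\section{The condition on heavy vertices cannot be omitted}

A walk in $\GG(U)$ can turn back at $[C]$ by using the stabilizer of $C$, as in Lemma~\ref{l:linearM}. Acyclicity does not prevent it from bouncing between two heavy vertices, and this possibility is not accounted for in \cite[\S6]{N}. We show that it occurs.

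\begin{lemma}\label{l:median}
Let $U=G/N$ be an orbit of pairwise non-adjacent vertices in a $G$-tree, and identify each axis with its pole. Suppose that no non-trivial element of $N_z$ fixes a vertex at distance $2$ from $z$. Let three points lie both on a line with axis $z$ and on a line with axis $\hat z\neq z$. Then their median $m$ is adjacent to $z$ and $\hat z$, they are equidistant from $m$, and those other than $z$ lie in one orbit of $N_z\cap G_m$.
\end{lemma}

\begin{proof}
The geodesics from $z$ to any two of the points share at most one edge, so $m$ is within distance $1$ of $z$. The same holds for $\hat z$, so $m$ is their common neighbour. The points not reached from $m$ through $z$ lie in one orbit of $N_z\cap G_m$, and likewise for $\hat z$. Hence all three are equidistant from $m$. A point reached through $z$ is closer to $z$ than the other two, so it is the pole $z$.
\end{proof}

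\begin{remark}\label{r:applications}
The flat seeds with $k=p+1$ used in the applications in \cite{N} have $G=N\ast_{\Omega_0}G'$ and $H_0=N$. Lemma~\ref{l:median} applies to the Bass--Serre tree. It shows that a $k$-set with two axes consists of a pole and an orbit of the corresponding conjugate of $\Omega_0$. If its orbit is heavy, its stabilizer is therefore conjugate to $\Theta$, and it is a translate of $A_0$. So $[A_0]$ is the only heavy vertex.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:example}]
\emph{The group.} Let $\Theta=\sym_3=\langle\sigma,\tau\rangle$, with $\sigma^2=\tau^3=1$. Let $N=\langle\sigma\rangle\times\langle s\rangle$ with $s$ of infinite order, and put $n_1=s$ and $n_2=s\sigma$. Take two copies $M_1,M_2$ of $\mathrm{PSL}_2(\Z)$ and form
\[G_1=M_1\ast_{\langle n_1\rangle}N\ast_{\langle n_2\rangle}M_2,\]
where $n_i$ is identified with $x\mapsto x+1$ in $M_i$. Extend this graph of groups by:
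\begin{itemize}
\item a vertex $\Theta$, joined to $N$ along $\langle\sigma\rangle$;
\item edges from $N$ to each $M_i$, identifying $\sigma$ with an involution;
\item edges from $\Theta$ to each $M_i$, identifying $\tau$ with an element of order $3$;
\item a loop at $\Theta$ with group $\langle\tau\rangle$, whose stable letter $h$ commutes with $\tau$.
\end{itemize}
Let $G$ be the fundamental group. Hyperbolicity is preserved by amalgamation over a cyclic subgroup that is malnormal in one factor, and by amalgams and HNN extensions over finite groups \cite{BF,KM}. So $G$ is hyperbolic. Let $X$ be a Cayley graph, and put $\Omega_0=\langle\sigma\rangle$, $H_0=N$, $h_{\Omega_0}=s$ and $h_{1}=h_{\langle\tau\rangle}=h$.

\emph{The preseed.} In the Bass--Serre tree, the edges at the vertex $M_i$ correspond to the cusps and the elliptic points of $\mathrm{PSL}_2(\Z)$, and their stabilizers meet trivially. At the vertex $\Theta$, the involution $\sigma$ fixes only one edge. So Lemma~\ref{l:median} applies to $U=G/N$, and a non-trivial element fixes at most one point of $U$. This gives $N_G(\Omega_0)=E(s)=N$, as well as \ref{T1} and \ref{T2}. The element $h$ fixes no point of $U$, since $\tau$ would fix that point too. So \ref{T3} follows from Fact~\ref{f:E} and \eqref{e:periodic}.

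Every finite subgroup is conjugate into a vertex group, and hence into $\Theta$. This gives \ref{S1}. It also gives \ref{S2}, because $\Theta$ is self-normalizing and $\sigma,\tau$ have infinite conjugacy classes. The normalizer of $\langle\tau\rangle$ contains $\langle\sigma\rangle\ast\langle h\rangle$, so it is non-elementary. Finally, $\sigma$ moves the midpoint of $[q,\sigma q]$ a bounded distance, and the elements $g$ with $g^{-1}\sigma g$ in a given ball form finitely many cosets $Ng$. This proves \eqref{e:narrow}.

\emph{The graph $\GG(U)$.} Let a triple $C$ have axes $z\neq\hat z$ and median $m$. For cusps in lowest terms put $\Delta(a/b,c/d)=|ad-bc|$. If neither axis belonged to $C$, then three edges at $m$ would lie in one orbit of each of two parabolic groups, fixing $z$ and $\hat z$. This is impossible: horocycles with distinct centres share at most two points, and at most two cusps $x$ have given values of $\Delta(x,z)$ and $\Delta(x,\hat z)$.

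So we may assume that $z\in C$. Then $C$ consists of neighbours of $m$ in one $G_m$-orbit. If $G_m$ is finite, $C$ is a translate of $A_0$. Otherwise we may take $G_m=M_i$. The members of $C$ are not elliptic points of order $2$. If they were, $z$ would be the midpoint of the other two in the hyperbolic plane; then $\hat z\in C$ would force $\hat z=z$, and $\hat z\notin C$ would put three collinear points on a horocycle. So they are cusps, and so is $\hat z$. Normalize $\hat z=\infty$ and $z=a/b$. The function $\Delta(z,\cdot)$ is constant on $C\setminus\{z\}$, and $\Delta(z,z+j)=|j|b^2$. There are two cases.
\begin{itemize}
\item If $C=\{\infty,z,z+j\}$, then $b=|j|b^2$, so $C$ is a translate of $\{\infty,0,1\}$.
\item Otherwise $C=\{z-j,z,z+j\}$. A parabolic element fixing $z$ acts on vectors by $v\mapsto v+t\det(\xi,v)\xi$, with $\xi=(a,b)$ and $t\in\Z$. If it takes $z+j$ to $z-j$, then $|tj|b^2=2$. So $C$ is a translate of $\{-1,0,1\}$, with $|t|=2$, or of $\{-2,0,2\}$, with $|t|=1$.
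\end{itemize}
The axes of $A_0$ and of $\{\infty,0,1\}$ are their own three points, which their stabilizers permute transitively. So their orbits have valence one. The triples $\{-j,0,j\}$, for $j=1,2$, have exactly the axes $0$ and $\infty$. Write $P(n)$ for the type $\{1,n\}$ and $Q(n)$ for the type $\{1,n,n^2\}$. In $M_i$, the orbit of $\{-1,0,1\}$ joins $P(n_i^2)$ to $Q(n_i)$, and that of $\{-2,0,2\}$ joins $P(n_i)$ to $Q(n_i^2)$. So the only connections between types are
\[P(s)-Q(s^2)-P(s\sigma)\qquad\text{and}\qquad Q(s)-P(s^2)-Q(s\sigma).\]
Hence $\GG(U)$ is a forest, and we have a flat seed.

\emph{There is no action.} Suppose that $G$ acts on $V$ sharply $3$-transitively, in generalized characteristic $2$. Then elements of order $3$ have no fixed point, and $\sigma$ has exactly one, which we call $\infty$. For $x,y\neq\infty$, the element taking $(\infty,x,\sigma x)$ to $(\infty,y,\sigma y)$ commutes with $\sigma$. So the abelian group $N$ is transitive, and hence regular, on $V\setminus\{\infty\}$.

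Map the cusps of each $M_i$ equivariantly to $V$. The cusp $0$ does not go to $\infty$, since an element of order $3$ takes $\infty$ to $0$. So the images of $\{-2,0,2\}$, for $i=1,2$, are triples of the form $\{s^{-2}v,v,s^2v\}$, and they lie in one $N$-orbit. The element $x\mapsto-1/x$ of $M_i$ carries this image to a triple $\{\infty,v',n_iv'\}$, which is an $N$-translate of the image of $\{\infty,0,1\}$. Thus the images of the two triples $\{\infty,0,1\}$ lie in one $G_1$-orbit. The stabilizer of a triple has only one subgroup of order $3$. So a subgroup of order $3$ of $M_1$ is conjugate in $G_1$ to one of $M_2$. This is impossible, because the edge groups of $G_1$ are torsion-free.
\end{proof}

\end{document}
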